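\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\gc{{\cal C}_G}
\def\fs{{\cal H}}
\def\sse{\subseteq}
\def\sd{\mathbin{\triangle}}
\def\gcsp{\ensuremath{\mathsf{GCSP}}}

\title{Max-CSPs and Symmetric Submodular Functions under Graph Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Lee, Nagarajan and Shen gave a $\frac12$-approximation algorithm for max-cut under any constraint that a bounded-state dynamic program can check on a bounded-treewidth graph. We ask which other objectives can be approximated under all such constraints, and answer this for every Max-CSP predicate over every finite domain. If the predicate depends on $r$ variables and its zero set has the parallelogram property, then the optimal ratio lies between $(2-o(1))/\log_2 r$ and $(4+o(1))/\log_2 r$, and both ends are attained. Every other predicate is as hard as Label Cover. For all payoff functions of arity at most three, our algorithm is exactly optimal. These statements assume only $\mathrm{P}\ne\mathrm{NP}$.

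\smallskip
We also give a deterministic $\Omega(1/\log n)$-approximation algorithm for maximizing any symmetric submodular function under the same constraints, which need not be closed under taking subsets. The exponent of the logarithm is optimal unless NP has randomized quasi-polynomial algorithms.
\end{abstract}

\section{Introduction}

The max-cut problem belongs to two large families. It is a maximum constraint satisfaction problem (Max-CSP), and its objective is a symmetric submodular function. Both families are well understood when every solution is feasible~\cite{R08,FMV11}.

Often the solution must also have some structure in a second graph $G$. For instance, we may need a connected or dominating set of a network, while the objective comes from data that has nothing to do with the network. If $G$ has bounded treewidth, dynamic programming optimizes linear objectives under such constraints. It does not handle a cut objective, whose edges may join arbitrary parts of $G$. Nevertheless, Lee, Nagarajan and Shen~\cite{LNS16} obtained a $\frac12$-approximation for max-cut from any such dynamic program with boundedly many states.

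In this paper we study how far that phenomenon extends within the two families. The answer is quite unlike the unconstrained one. There, a random assignment gives a constant ratio for every predicate, and hypergraph max-cut becomes easier as the hyperedges grow. Under graph constraints many predicates admit no constant ratio. All the others become harder with the arity, at one and the same rate.

\paragraph{Problem definition.} Fix a finite domain $D$. A \emph{graph constraint} consists of an $n$-vertex graph $G=(V,E)$ of treewidth at most $k$, together with:
\begin{itemize}
\item for each vertex $v$, a set $\Sigma_v$ of at most $q$ states, each having a \emph{value} in $D$;
\item for each edge $uv$, a set of allowed pairs in $\Sigma_u\times\Sigma_v$.
\end{itemize}
The feasible set $\gc\sse D^V$ consists of the value vectors of those state assignments that are allowed on every edge. We assume $\gc\neq\emptyset$, and treat $k$ and $q$ as constants. When $D=\{0,1\}$ we identify vectors with subsets of $V$. With auxiliary vertices that the objective ignores, this model captures all constraints of~\cite{LNS16,KLNS18}; see \S\ref{sec:appln}.

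In the \emph{graph-constrained CSP} (\gcsp) we are also given a list of terms. Term $t$ has a weight $c_t\ge0$, a tuple $e_t$ of $r_t$ distinct vertices, and a payoff function $P_t:D^{r_t}\to\mathbb{Q}_+$ that is not identically zero. The problem is
\[
\max_{x\in\gc}\ \sum_t c_t\,P_t(x|_{e_t}).
\]
The tuples $e_t$ are unrelated to $G$. The \emph{threshold} $\alpha^*(P)$ is the supremum of those $\alpha$ such that, for all fixed $k$ and $q$, instances using only the payoff $P$ have a polynomial-time $\alpha$-approximation algorithm.

In the submodular problem we maximize $f(S)$ over $S\in\gc$. Here $f:2^V\to\R_+$ is given by a value oracle, is submodular, and is \emph{symmetric}: $f(S)=f(V\setminus S)$.

\subsection{Our Results and Techniques}

A \emph{predicate} is a payoff with values in $\{0,1\}$. We call it \emph{rectangular} if, for every division of its arguments into two groups,
\[
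P(a,b)=P(a,b')=P(a',b)=0\quad\Longrightarrow\quad P(a',b')=0 .
\]
That is, its zero set has the parallelogram property~\cite{KS12}. Disequality, not-all-equal, parity and OR are rectangular. AND, directed cut, majority and one-in-three are not.

For $c\in\{1,2\}$ let $\phi_c(a,b)=a+b-cab$. Define $\rho_c(1)=1$ and
\begin{equation}\label{eq:rec}
\rho_c(r)=\min_{\substack{r_1+r_2=r\\ r_1,r_2\ge1}}\ \min_{0\le p\le1}\ \phi_c\bigl(p\,\rho_c(r_1),\,(1-p)\,\rho_c(r_2)\bigr).
\end{equation}
Write $\lambda=\rho_2$ and $\kappa=\rho_1$. For $r=2,3,4$ we have $\lambda(r)=\frac12,\frac7{16},\frac38$ and $\kappa(r)=\frac34,\frac23,\frac{39}{64}$. By Lemma~\ref{lem:rec},
\[
\lambda(r)=\frac{2+o(1)}{\log_2 r},\qquad \kappa(r)=\frac{4+o(1)}{\log_2 r}.
\]

\begin{theorem}[Classification]\label{thm:class}
Assume $\mathrm{P}\ne\mathrm{NP}$. Let $P:D^r\to\{0,1\}$ depend on all of its arguments.
\begin{enumerate}
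\item If $P$ is rectangular, then $\lambda(r)\le\alpha^*(P)\le\kappa(r)$. Parity has threshold exactly $\lambda(r)$, and OR has threshold exactly $\kappa(r)$.
\item Otherwise $\alpha^*(P)=0$. In fact Label Cover reduces to the problem with no change in the optimum, even when $G$ is a forest and $q=3$.
\end{enumerate}
\end{theorem}

Max-cut is rectangular with $r=2$, so we recover the ratio $\frac12$ of~\cite{LNS16}. For small arity we determine the threshold of every payoff. It equals a multi-stage correlation gap $\gamma(P)$, defined in \S\ref{sec:prelim}.

\begin{theorem}[Arity at most three]\label{thm:three}
Assume $\mathrm{P}\ne\mathrm{NP}$. Every payoff satisfies $\alpha^*(P)\le\gamma(P)$, with equality if its arity is at most three.
\end{theorem}

One algorithm serves both theorems. Its LP has variables for the states along a single root-leaf path of a balanced decomposition, and each term separately records a summary of its arguments below the current node. We round top-down as in~\cite{GTW13,LNS16}. The main point of the analysis is that, for a rectangular predicate, deviations from a zero in two independent subtrees cancel no more often than they do for parity. The hardness reduction forces every solution to lose the same kind of correlation that the rounding loses.

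Directed cut is submodular and not rectangular. So Theorem~\ref{thm:class} shows that general non-negative submodular objectives are as hard as Label Cover. Symmetry is enough to avoid this.

\begin{theorem}[Symmetric submodular objectives]\label{thm:sub}
There is a deterministic polynomial-time $\Omega(1/\log n)$-approximation algorithm for maximizing a non-negative symmetric submodular function under a graph constraint.

Conversely, there is a fixed $q$ such that no polynomial-time algorithm has ratio $1/\log^{1-\epsilon}n$ for any $\epsilon>0$, unless $\mathrm{NP}\sse\mathrm{BPTIME}(n^{\mathrm{polylog}\,n})$. This holds even when $G$ is a tree and $f$ is a hypergraph cut function.
\end{theorem}

Greedy algorithms for non-monotone objectives usually discard harmful elements, which our constraints may forbid. We instead build three feasible solutions at once and make them far apart. The \emph{differences} between solutions can be discarded freely. We distribute them between two disjoint sets, and symmetry guarantees that one of the two placements never decreases the value.

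\smallskip
Section~\ref{sec:appln} gives applications, including hyperedges of unbounded size. It also gives an LP-free constant-factor algorithm for graph-constrained max-cut; no direct algorithm was known in~\cite{LNS16}, even for connectivity on a tree.

Two limitations should be noted. In Theorems~\ref{thm:class}(1) and~\ref{thm:three}, the number of states in the hard instances grows as the ratio approaches the stated bound, so a particular constraint may admit a better ratio. Also, we do not know whether $\alpha^*=\gamma$ for all payoffs of arity four or more.

\subsection{Related Work}

The closest work is~\cite{LNS16}. Kouteck\'y et al.~\cite{KLNS18} extended it to monadic second-order (MSO) constraints and to max-$k$-cut. Both papers build on the Sherali-Adams rounding of Gupta, Talwar and Witmer~\cite{GTW13}. Rounding over dynamic programs has also been developed for additional packing constraints~\cite{BLR25}. Approximation schemes are known for certain CSPs in which the hard constraints and the objective together form a sparse graph~\cite{MWZ23}, whereas our objective is unrestricted.

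For \emph{monotone} submodular functions, Ishihata, Maehara and Rigaux~\cite{IMR18} obtained ratio $\Omega(1/\log n)$ under MSO constraints, using the recursive greedy method of Chekuri and P\'al~\cite{CP05}. We use the same recursion pattern, and Theorem~\ref{thm:sub} contains their bounded-treewidth result. Choosing the better of two sides is the idea of the double greedy algorithm~\cite{BFNS15}. Symmetric submodular maximization was studied earlier for matroid bases and down-closed polytopes~\cite{LMNS10,F17}.

For coverage objectives, the logarithmic loss of top-down rounding goes back to Garg, Konjevod and Ravi~\cite{GKR00}. Recursive composition of Label Cover is due to Halperin and Krauthgamer~\cite{HK03}. Our reductions use that idea, and the hardness half of Theorem~\ref{thm:sub} is a direct adaptation of their construction. The one-stage correlation gap was studied in~\cite{ADSY12}.

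\section{Preliminaries}\label{sec:prelim}

\noindent\emph{Basic definitions.} We write $S\sd T$ for the symmetric difference, and $f(S\,|\,A)=f(S\cup A)-f(A)$. For submodular $f$, this marginal value does not increase when elements outside $S$ are added to $A$.

\paragraph{Tree decomposition.} We use the following standard result.

\begin{theorem}[\cite{B89}]\label{thm:bal}
For fixed $k$, a graph of treewidth $k$ has a rooted binary tree-decomposition of width at most $3k+2$ and depth $O(\log n)$. It can be found in polynomial time.
\end{theorem}

We modify this decomposition as follows. For each vertex $v$, insert a copy of the highest original bag containing $v$ just above that bag, and attach to the copy a leaf $\bar v$ with bag $\{v\}$. Give every node with one child a second child with an empty bag. The resulting tree $\cal T$ has depth $d=O(\log n)$.

Let $V_i$ be the set of vertices $v$ whose leaf $\bar v$ is at or below node $i$. Throughout, $j$ and $j'$ denote the children of $i$, so $V_i$ is the disjoint union of $V_j$ and $V_{j'}$.

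A \emph{state} of a node is a state assignment to its bag that is allowed on all edges inside the bag. A node has at most $Q=q^{3k+3}$ states. A \emph{transition} from state $\sigma$ of $i$ is a pair $(\tau,\tau')$ of states of $j,j'$ that agree with $\sigma$ on shared vertices. Choosing states for all nodes, linked by transitions, is the same as choosing an allowed state assignment for $G$. The value of $v$ is read at $\bar v$. We delete, bottom-up, every state that cannot be extended to its subtree.

\paragraph{The branching gap.} The next definition measures what is lost when different arguments of a payoff share only part of their random history.

\begin{definition}
An \emph{experiment} of arity $r$ consists of a finite Markov chain $Y_0,\dots,Y_L$ (not necessarily time-homogeneous), an output $X(Y_L)\in D^r$, and addresses $a_1,\dots,a_r\in\{0,1\}^L$.

Its \emph{joint output} is $X(Y_L)$. To define its \emph{split output}, run the chain on the binary tree of strings. The empty string receives a sample of $Y_0$, and the two children of each string $a$ independently take one step from its value $Y(a)$. The $s$-th coordinate of the split output is $X_s(Y(a_s))$.

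The \emph{branching gap} $\gamma(P)$ is the infimum of $\mathbb{E}P(\text{split})/\mathbb{E}P(\text{joint})$ over all experiments with a positive denominator.
\end{definition}

\paragraph{Label Cover.} An instance is a bipartite graph with a map $\pi_e:[R]\to[R]$ for each edge $e=(u,w)$, where $u$ is on the left. A labeling $\ell$ satisfies $e$ if $\pi_e(\ell(u))=\ell(w)$.

\begin{theorem}[\cite{ALMSS98,Raz98}]\label{thm:lc}
For every $\delta>0$ there is an $R$ such that it is NP-hard to distinguish satisfiable instances from those in which every labeling satisfies at most a $\delta$ fraction of the edges.
\end{theorem}

\paragraph{The two recurrences.} Taking $p=1$ in~\eqref{eq:rec} shows that $\lambda$ and $\kappa$ are non-increasing.

\begin{lemma}\label{lem:rec}
For $c\in\{1,2\}$, the function $g=c\rho_c$ satisfies $g(r)\ge 3/(3+\log_2 r)$ and $g(r)=(4+o(1))/\log_2 r$.
\end{lemma}
\begin{proof}
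By~\eqref{eq:rec}, $g(r)$ is the minimum of $\psi(g(r_1),g(r_2))$, where
\[
\psi(a,b)=pa+(1-p)b-mab,\qquad m=p(1-p).
\]
Fix $A\ge1$, and let $C=4A/(4A-1)$ and $u(r)=A+\frac C4\log_2 r$. We show $g(r)\ge1/u(r)$ by induction. This holds for $r\le2$, because $g(1)\ge1$, $g(2)\ge\frac34$ and $u(2)\ge\frac43$.

For $r\ge3$ we may assume $r_1\ge2$, so $g(r_1)\le1$. Write $u_1=u(r_1)$ and $u_2=u(r_2)$. The function $\psi$ is non-decreasing in one argument when the other is at most $1$. Lowering the second argument and then the first gives
\[
\psi(g(r_1),g(r_2))\ \ge\ \psi(1/u_1,1/u_2)=\frac{W-m}{u_1u_2},\qquad W=pu_2+(1-p)u_1 .
\]
Let $M=pu_1+(1-p)u_2$ and $\Delta=u_1-u_2$. Expanding,
\[
(W-m)(M+Cm)=u_1u_2+m\bigl[\Delta^2-(2p-1)\Delta+(C-1)W-Cm\bigr].
\]
We have $\Delta^2-(2p-1)\Delta\ge m-\frac14$, $W\ge A$ and $m\le\frac14$. So the bracket is at least $(C-1)(A-\frac14)-\frac14=0$, and $\psi\ge1/(M+Cm)$. Let $H$ be the binary entropy. Gibbs' inequality gives $M\le u(r)-\frac C4H(p)$, and $H(p)\ge4p(1-p)$. Hence $M+Cm\le u(r)$, which completes the induction.

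Taking $A=1$ gives the first claim, and taking $A$ large gives the asymptotic lower bound. Finally, $g(2r)\le g(r)-g(r)^2/4$ implies $1/g(2r)\ge1/g(r)+\frac14$. Thus $g(r)\le4/\lfloor\log_2 r\rfloor$ for $r\ge2$. \qed
\end{proof}

\section{Approximation Algorithm for \gcsp}\label{sec:csp}

In this section, we prove:

\begin{theorem}\label{thm:alg}
For bounded arity, \gcsp\ has a deterministic polynomial-time algorithm with the following ratios:
\begin{enumerate}
\item $\lambda(r)$, if all payoffs are rectangular predicates of arity at most $r$;
\item $\kappa(r)$, if all payoffs are ORs of arity at most $r$;
\item $\min_t\gamma(P_t)$, if all payoffs have arity at most three.
\end{enumerate}
\end{theorem}

\subsection{Linear Program}

A \emph{history} at node $i$ assigns states, linked by transitions, to the nodes on the path from the root to $i$ and to their siblings. Let $H_i$ be the set of histories at $i$, so $H_j=H_{j'}$. For $h\in H_i$ and $h'\in H_j$, we write $h'\succ h$ if $h'$ extends $h$.

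For each term $t$ and node $i$, we give every assignment of values to $e_t\cap V_i$ a \emph{summary}. We require two properties.
\begin{itemize}
\item The summary at $i$ is a function $\beta\circ\beta'$ of the summaries $\beta,\beta'$ at $j,j'$.
\item The summary at the root determines $P_t$.
\end{itemize}
For bounded arity we take the assignment itself as its summary. Shorter summaries are used in \S\ref{sec:appln}.

All variables are non-negative. Variable $y(h)$ indicates that history $h$ occurs. Variable $z_{ti}(h,\beta)$ indicates that, in addition, term $t$ has summary $\beta$ at $i$. Variable $w_{ti}(h',\beta,\beta')$ does the same for both children of $i$. Let $o$ be the root.
\begin{align}
\text{maximize}\quad&\sum_t c_t\sum_{h\in H_o}\sum_\beta P_t(\beta)\,z_{to}(h,\beta)\tag{LP}\label{LP}\\
&\sum_{h\in H_o}y(h)=1,\qquad y(h)=\sum_{h'\succ h}y(h'),\label{c:y}\\
&z_{ti}(h,\beta'')=\sum_{h'\succ h}\ \sum_{\beta\circ\beta'=\beta''}w_{ti}(h',\beta,\beta'),\label{c:up}\\
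&z_{tj}(h',\beta)=\sum_{\beta'}w_{ti}(h',\beta,\beta'),\quad
z_{tj'}(h',\beta')=\sum_{\beta}w_{ti}(h',\beta,\beta').\label{c:down}
\end{align}
These constraints range over all terms, internal nodes $i$, histories $h\in H_i$ and $h'\in H_j$, and summaries. At a leaf $i$, the history $h$ determines the summary. We require $z_{ti}(h,\beta)=y(h)$ for that summary, and $z_{ti}(h,\beta)=0$ for all others.

\subsection{The Rounding Algorithm}

Solve~\eqref{LP}, and choose $h\in H_o$ with probability $y(h)$. Then process the internal nodes top-down. At a node with history $h$, choose $h'\succ h$ with probability $y(h')/y(h)$, using fresh randomness. This fixes the states of both children. Output the values at the leaves.

\subsection{Algorithm Analysis}

\begin{lemma}
\eqref{LP} is a polynomial-size relaxation. The rounding always returns a feasible solution, and it can be derandomized.
\end{lemma}
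\begin{proof}
The indicators of any feasible solution satisfy all constraints and give its objective value. We have $|H_i|\le Q^{2d+1}=n^{O(1)}$. The rounding only uses transitions, so its output is feasible. After any number of rounding steps, the conditional distribution of each summary can be computed bottom-up over nodes and histories. So the method of conditional expectations applies. \qed
\end{proof}

Fix a term, and drop its index $t$. By~\eqref{c:y}, the rounding produces each history $h$ with probability $y(h)$. Induction from the leaves gives $\sum_\beta z_i(h,\beta)=y(h)$. For $y(h)>0$, define:
\begin{itemize}
\item $\mu_{i,h}=z_i(h,\cdot)/y(h)$, the distribution of the summary according to the LP;
\item $\nu_{i,h}$, the distribution of the rounded values on $e\cap V_i$, given history $h$.
\end{itemize}
The LP constraints and the rounding rule immediately give the following.

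\begin{lemma}\label{lem:mix}
At a leaf, $\mu_{i,h}$ and $\nu_{i,h}$ describe the same fixed assignment. At an internal node, both are mixtures over $h'\succ h$ with weights $y(h')/y(h)$. The component of $\nu_{i,h}$ is the product $\nu_{j,h'}\otimes\nu_{j',h'}$. The component of $\mu_{i,h}$ is the distribution of $\beta\circ\beta'$ under some coupling of $\mu_{j,h'}$ and $\mu_{j',h'}$.
\end{lemma}

Let $r_i=|e\cap V_i|$. A \emph{section} at $i$ is a set $Z=\{\xi\in D^{e\cap V_i}:P(\xi,\eta)=0\}$, where $\eta$ is a fixed assignment to the remaining arguments. Membership in a section depends only on the summary. So $\mu_{i,h}(\bar Z)$ is well defined, where $\bar Z$ is the complement.

\begin{lemma}\label{lem:rect}
Let $P$ be rectangular. For every node $i$ with $r_i\ge1$, every history $h$ with $y(h)>0$, and every section $Z$ at $i$,
\[
\nu_{i,h}(\bar Z)\ \ge\ \lambda(r_i)\,\mu_{i,h}(\bar Z).
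\]
If $P$ is an OR, the same holds with $\kappa$ in place of $\lambda$.
\end{lemma}
\begin{proof}
We use induction from the leaves, where the two probabilities are equal. At an internal node, it suffices to treat one component $h'$ of the mixtures in Lemma~\ref{lem:mix}. If one child has no arguments below it, then $Z$ is a section at the other child and we are done. So assume $r_j,r_{j'}\ge1$. Let $\epsilon$ and $m$ be the probabilities of $\bar Z$ in the components of $\nu_{i,h}$ and $\mu_{i,h}$. We must show $\epsilon\ge\lambda(r_i)\,m$. Since $\lambda(r_i)\le\frac12$, we may assume $\epsilon<\frac12$.

By rectangularity, $Z=\bigcup_s Z_s\times Z'_s$, where the $Z_s$ are pairwise disjoint sections at $j$ and the $Z'_s$ are pairwise disjoint sections at $j'$. Put $a_s=\nu_{j,h'}(Z_s)$ and $b_s=\nu_{j',h'}(Z'_s)$. Then $\sum_sa_sb_s=1-\epsilon>\frac12$. As $\sum_sb_s\le1$, some $a_s$ exceeds $\frac12$, say $a_1$. Moreover,
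\[
\tfrac12\ <\ 1-\epsilon\ \le\ a_1b_1+(1-a_1)(1-b_1).
\]
This forces $b_1>\frac12$, and it says that $\epsilon\ge\phi_2(1-a_1,1-b_1)$.

Let $m_1=\mu_{j,h'}(\bar Z_1)$ and $m_2=\mu_{j',h'}(\bar Z'_1)$. Since $Z_1\times Z'_1\sse Z$, the union bound gives $m\le m_1+m_2$. Choose $p\in[0,1]$ with $pm\le m_1$ and $(1-p)m\le m_2$. By induction,
\[
1-a_1\ge pm\,\lambda(r_j),\qquad 1-b_1\ge(1-p)m\,\lambda(r_{j'}).
\]
The function $\phi_2$ is non-decreasing on $[0,\frac12]^2$. Also $\phi_2(ma,mb)\ge m\,\phi_2(a,b)$, because $m\le1$. Therefore
\[
\epsilon\ \ge\ m\,\phi_2\bigl(p\lambda(r_j),(1-p)\lambda(r_{j'})\bigr)\ \ge\ m\,\lambda(r_i).
\]

For OR, a section is either empty, in which case $\epsilon=1$, or a single point $Z_1\times Z'_1$. In the latter case $\epsilon=\phi_1(1-a_1,1-b_1)$. Since $\phi_1$ is non-decreasing on all of $[0,1]^2$, the previous paragraph applies with $\phi_1$ and $\kappa$, and needs no assumption on $\epsilon$. \qed
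\end{proof}

At the root, the only section is the zero set of $P$. Averaging over $h\in H_o$ and summing over the terms proves parts 1 and 2 of Theorem~\ref{thm:alg}. The next lemma proves part 3.

\begin{lemma}
If $P$ has arity at most three, its expected value under the rounding is at least $\gamma(P)$ times its LP value.
\end{lemma}
\begin{proof}
We exhibit an experiment whose joint output has the LP value and whose split output is distributed like the rounded values. Note first that $\mu_{i,h}=\nu_{i,h}$ whenever $r_i=1$, by Lemma~\ref{lem:mix}. This settles arity one.

For arity three, let $i$ be the least common ancestor of the three leaves. Say arguments 1 and 2 lie below $j$, with least common ancestor $i'$, and argument 3 lies below $j'$. Sample a history $Y_0\in H_j$ and values $\xi=(\xi_1,\xi_2,\xi_3)$ from the distribution $w_i$. The summary passes unchanged from $i$ to the root, so $\mathbb{E}P(\xi)$ is the LP value.

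Now extend the history along the path from $j$ to $i'$. At a node $l$ of this path with history $h$, choose $h'\succ h$ with probability proportional to the entry of $w_l$ for $h'$ and $(\xi_1,\xi_2)$. Let $Y_1$ be the resulting history at the children of $i'$. By~\eqref{c:up} and~\eqref{c:down}, the triple $(Y_1,\xi_1,\xi_2)$ has distribution $w_{i'}$. Set $Y_2=(Y_1,\xi)$, with output $\xi$ and addresses $00,01,10$. Each $Y_s$ determines the earlier ones, so this is a Markov chain.

In the split run, $Y(0)$ has distribution $y$. Given $Y(0)$, outputs 1 and 2 are independent, with the distributions $\mu$ at the two children of $i'$. Given $Y_0$, output 3 is independent of these and has distribution $\mu_{j',Y_0}$. Since $\mu=\nu$ at all three nodes, this is the distribution of the rounding. For arity two, use the chain $Y_0,(Y_0,\xi)$ with addresses $0,1$. \qed
\end{proof}

\section{Approximation Algorithm for Symmetric Submodular Functions}\label{sec:sub}

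In this section $D=\{0,1\}$, and we prove:

\begin{theorem}\label{thm:subalg}
Non-negative symmetric submodular maximization over $\gc$ has a deterministic $\frac1{8d+1}$-approximation algorithm with running time $(2Q)^{O(d)}n^{O(1)}$.
\end{theorem}

We have $2f(S)=f(S)+f(V\setminus S)\ge f(\emptyset)+f(V)=2f(\emptyset)$. So we may subtract a constant and assume $f(\emptyset)=0$.

A \emph{context} is a pair $A=(A_1,A_2)$ of disjoint subsets of $V$. Its \emph{free set} is $F=V\setminus(A_1\cup A_2)$. For $S\sse F$, define
\[
\omega_A(S)=f(S\,|\,A_1)+f(S\,|\,A_2).
\]

\begin{lemma}\label{lem:norm}
For $S,T\sse F$, we have $\omega_A(S)\ge0$ and $\omega_A(S\sd T)\le\omega_A(S)+\omega_A(T)$.
\end{lemma}
\begin{proof}
The function $\omega=\omega_A$ is submodular, and $\omega(\emptyset)=0$. The complement of $A_1\cup S$ is $A_2\cup(F\setminus S)$, and likewise with the sides exchanged. Hence $\omega(S)=\omega(F\setminus S)$. It follows that $2\omega(S)\ge\omega(\emptyset)+\omega(F)=0$. Also,
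\[
\omega(S)+\omega(T)=\omega(S)+\omega(F\setminus T)\ge\omega(S\setminus T)+\omega(T\setminus S)\ge\omega(S\sd T).
\]
\qed
\end{proof}

\begin{lemma}\label{lem:step}
Let $\Delta,T\sse F$ be disjoint. Let $A'$ be obtained from $A$ by adding $\Delta$ to a side $b$ that maximizes $f(\Delta\,|\,A_b)$. Then $\omega_A(T)\le\omega_{A'}(T)+2f(\Delta\,|\,A_b)$.
\end{lemma}
\begin{proof}
Say $b=1$. Then $\omega_A(T)-\omega_{A'}(T)=f(\Delta\,|\,A_1)-f(\Delta\,|\,A_1\cup T)$. By submodularity and symmetry,
\[
f(\Delta\,|\,A_1\cup T)\ \ge\ f\bigl(\Delta\,|\,V\setminus(A_2\cup\Delta)\bigr)\ =\ -f(\Delta\,|\,A_2)\ \ge\ -f(\Delta\,|\,A_1).
\]
\qed
\end{proof}

\subsection{The Recursive Algorithm}

Let $\fs_{i,\sigma}\sse2^{V_i}$ be the family of sets obtained by extending state $\sigma$ to the subtree of $i$. Fix an arbitrary \emph{default} $N_{i,\sigma}\in\fs_{i,\sigma}$.

The procedure $\textsc{Spread}(i,\sigma,A)$ takes a context disjoint from $V_i$. It returns three sets $S_0,S_1,S_2\in\fs_{i,\sigma}$ such that $U_1=S_0\sd S_1$ and $U_2=S_0\sd S_2$ are disjoint. The \emph{gain} of this triple is $f(U_1\,|\,A_1)+f(U_2\,|\,A_2)$. We write $A+U$ for the context $(A_1\cup U_1,A_2\cup U_2)$.

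At a leaf, the procedure returns three copies of the only member of $\fs_{i,\sigma}$. At an internal node, it forms two candidates for each transition $(\tau,\tau')$ from $\sigma$.
\begin{itemize}
\item \emph{Switch.} Let $N'=N_{j,\tau}\cup N_{j',\tau'}$ and $\Delta=N_{i,\sigma}\sd N'$. Choose $b\in\{1,2\}$ maximizing $f(\Delta\,|\,A_b)$. Set $S_b=N'$, and let the other two sets be $N_{i,\sigma}$.
\item \emph{Recurse.} Call $\textsc{Spread}(j,\tau,A)$, and let $U$ be its pair of differences. Then call $\textsc{Spread}(j',\tau',A+U)$. Take the coordinatewise union of the two triples.
\end{itemize}
It returns a candidate of largest gain.

The algorithm calls $\textsc{Spread}(o,\sigma,(\emptyset,\emptyset))$ for every root state $\sigma$. It outputs the best of the returned sets and the defaults $N_{o,\sigma}$.

\subsection{Algorithm Analysis}

Every candidate is feasible by construction. Each call makes at most $2Q^2$ recursive calls, which gives the running time. A switch has gain at least $\omega_A(\Delta)/2\ge0$, so all returned gains are non-negative. The gain of a recursive candidate is the sum of the gains of its two calls.

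\begin{lemma}\label{lem:spread}
Suppose node $i$ has height at most $l$, and $\textsc{Spread}(i,\sigma,A)$ returns differences $U$ with gain $g$. Then:
\begin{enumerate}
\item $\omega_A(T)\le\omega_{A+U}(T)+2g$ for every $T$ disjoint from $A_1\cup A_2\cup V_i$;
\item $\omega_A(S\sd N_{i,\sigma})\le4lg$ for every $S\in\fs_{i,\sigma}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction, and both parts are trivial at a leaf. Part 1 for a switch is Lemma~\ref{lem:step}. For a recursive candidate, apply part 1 to the two calls in turn.

For part 2, let $(\tau,\tau')$ be the transition used by $S$. Let $\Delta$ be the set in its switch. Let $g_1,g_2$ be the gains of its two recursive calls, and let $A'$ be the context of the second call. By the choice of the returned candidate, $\omega_A(\Delta)\le2g$ and $g_1+g_2\le g$. Put
\[
T=(S\cap V_j)\sd N_{j,\tau},\qquad T'=(S\cap V_{j'})\sd N_{j',\tau'},
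\]
so that $S\sd N_{i,\sigma}=\Delta\sd T\sd T'$. Part 2 for the first call gives $\omega_A(T)\le4(l-1)g_1$. Part 1 for the first call and part 2 for the second give
\[
\omega_A(T')\ \le\ \omega_{A'}(T')+2g_1\ \le\ 4(l-1)g_2+2g_1 .
\]
By Lemma~\ref{lem:norm}, $\omega_A(S\sd N_{i,\sigma})\le2g+4(l-1)(g_1+g_2)+2g_1\le4lg$. \qed
\end{proof}

We can now prove Theorem~\ref{thm:subalg}. Let $S^*\in\fs_{o,\sigma}$ be optimal, and let $M$ be the value of the output. For the empty context $\omega_A=2f$, so $f$ itself satisfies the triangle inequality of Lemma~\ref{lem:norm}. The call for $\sigma$ therefore has gain
\[
g=f(S_0\sd S_1)+f(S_0\sd S_2)\le4M .
\]
By Lemma~\ref{lem:spread},
\[
f(S^*)\ \le\ f(N_{o,\sigma})+f(S^*\sd N_{o,\sigma})\ \le\ M+2dg\ \le\ (8d+1)M .
\]

\section{Hardness of Approximation}\label{sec:hard}

\subsection{The Branching Gap}

The following lemma and Theorem~\ref{thm:alg}(3) prove Theorem~\ref{thm:three}.

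\begin{lemma}\label{lem:red}
For every payoff $P$ and $\epsilon>0$, there is a $q$ such that achieving ratio $\gamma(P)+\epsilon$ is NP-hard, even when $G$ is a tree.
\end{lemma}
\begin{proof}
Fix an experiment with ratio below $\gamma(P)+\epsilon/2$. By continuity, we may assume that its probabilities are rational. Let $J>0$ and $K$ be the expected payoffs of its joint and split outputs. Take a Label Cover instance from Theorem~\ref{thm:lc}, with $\delta$ so small that $r\delta\max P<\epsilon J/2$.

\emph{The constraint.} The tree has a vertex for each sequence $(p_1,\dots,p_l)$ of Label Cover vertices, $0\le l\le L$. Its state is a tuple in $[R]^l$, which must extend the state of its parent $(p_1,\dots,p_{l-1})$. Its value is irrelevant. To each vertex of depth $L$ we attach a \emph{probe} for every $s\in[r]$ and every table $T:[R]^L\to D$. The probe copies the state of its parent, and its value is $T$ applied to that state. So $q=R^L$. A feasible solution amounts to an arbitrary label for each nonempty sequence.

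\emph{The objective.} We describe a random term, and give each possible term its probability as weight.
\begin{enumerate}
\item Choose independent uniform Label Cover edges $(u_1,w_1),\dots,(u_L,w_L)$, with maps $\pi_1,\dots,\pi_L$.
\item Independently, run the Markov chain on the $R$-ary tree of depth $L$, with independent steps to the children of each string. This gives a value $Y(c)$ for every $c\in[R]^L$.
\item For argument $s$, let $p_l=u_l$ if the $l$-th bit of $a_s$ is $0$, and $p_l=w_l$ otherwise. Use the probe below $(p_1,\dots,p_L)$ with index $s$ and table
\[
T(\ell_1,\dots,\ell_L)=X_s\bigl(Y(c_1,\dots,c_L)\bigr),
\]
where $c_l=\pi_l(\ell_l)$ if $p_l=u_l$, and $c_l=\ell_l$ otherwise.
\end{enumerate}
Since $L$ and $R$ are constants, the instance has polynomial size. Once a solution and the edges are fixed, each argument $s$ reads $Y$ at some string $c^s\in[R]^L$.

\emph{Completeness.} Given a satisfying labeling, label each sequence by the label of its last vertex. Then all the strings $c^s$ coincide, so the objective is $J$.

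\emph{Soundness.} Suppose no labeling satisfies more than a $\delta$ fraction of the edges, and fix any solution. If $a_s$ and $a_{s'}$ share their first $l$ bits, then $c^s$ and $c^{s'}$ share their first $l$ symbols, as they are read from the same states.

Call a binary string \emph{branching} if both of its one-bit extensions are prefixes of addresses. There are fewer than $r$ such strings. Consider one of length $l-1$. Together with the first $l-1$ edges it determines a tree vertex, and the labels of that vertex's children form a Label Cover labeling. The $l$-th edge is independent of this labeling, so it is satisfied with probability at most $\delta$. If it is not satisfied, the two groups of arguments that separate here get different $l$-th symbols.

Thus, with probability at least $1-r\delta$ over the edges, every two strings $c^s,c^{s'}$ first differ exactly where $a_s,a_{s'}$ do. For such edges, the values of the arguments are distributed as the split output. The objective is therefore at most $K+r\delta\max P<(\gamma(P)+\epsilon)J$. \qed
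\end{proof}

\subsection{Rectangular Predicates}

The next lemma, with Lemma~\ref{lem:red} and Theorem~\ref{thm:alg}, proves Theorem~\ref{thm:class}(1).

\begin{lemma}
If $P$ is rectangular and depends on all $r$ arguments, then $\gamma(P)\le\kappa(r)$. For parity, $\gamma(P)\le\lambda(r)$.
\end{lemma}
\begin{proof}
Fix a zero $z$ of $P$. We claim that for each $s$, changing $z_s$ alone to some value $b_s$ satisfies $P$. Otherwise $(b,z_{-s})$ is a zero for all $b\in D$. By rectangularity, every zero $(b,\eta)$ then remains a zero when $b$ is changed. So $P$ would not depend on argument $s$.

Unroll the minimizers in~\eqref{eq:rec} for $\kappa(r)$. This gives a binary tree with $r$ leaves and a probability $p$ at each internal node. Let the chain walk down this tree, moving left with probability $p$ and staying at a leaf once it arrives. If the walk ends at leaf $s$, the output is $z$ with $z_s$ changed to $b_s$. The address $a_s$ is the path to leaf $s$, padded with zeros. The joint output always satisfies $P$.

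In the split run, call a node \emph{active} if the copy of the walk indexed by its path is located at that node. The root is active, and children of inactive nodes are inactive. The children of an active node are active independently, with probabilities $p$ and $1-p$. The split output differs from $z$ exactly at the active leaves. By~\eqref{eq:rec} with $c=1$, some leaf is active with probability $\kappa(r)$. Hence $\gamma(P)\le\kappa(r)$.

For parity, unroll $\lambda(r)$ instead. The predicate is satisfied exactly when the number of active leaves is odd. By~\eqref{eq:rec} with $c=2$, this has probability $\lambda(r)$. \qed
\end{proof}

\subsection{Other Predicates}

We prove Theorem~\ref{thm:class}(2). Suppose $(a,b)$, $(a,b')$ and $(a',b)$ are zeros of $P$, and $P(a',b')=1$.

For each Label Cover vertex $p$, create a path with positions $(p,\ell)$, $\ell\in[R]$. The states are $0,1,2$, and the allowed consecutive pairs are $00,01,12,22$. Call a position \emph{marked} if its state is $1$. At most one position on each path is marked, and any one position can be.

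To each position on a left path, attach one pendant vertex for each argument in the first group. These vertices copy the state. Their values form $a'$ if the position is marked, and $a$ otherwise. Do the same on the right paths with $b'$ and $b$.

For each edge $e=(u,w)$ and label $\ell$, add a unit-weight term on the pendant vertices of $(u,\ell)$ and $(w,\pi_e(\ell))$. It is satisfied exactly when both positions are marked. So the optimum equals the largest number of edges satisfied by a labeling, and Theorem~\ref{thm:lc} gives $\alpha^*(P)=0$.

\subsection{Hypergraph Cut Functions}

We prove the second half of Theorem~\ref{thm:sub}, following~\cite{HK03}. Take a Label Cover instance of size $N$ with $\delta=\frac12$, so $R$ is an absolute constant. Let $L=\lceil(\log N)^{1/\epsilon}\rceil$.

The tree alternates between two kinds of vertices for $L$ rounds, and both the root and the leaves are of the first kind. A vertex of the first kind is \emph{on} or \emph{off}, and the root is on. Unless it is a leaf, it has one child for each Label Cover vertex $p$. That child holds a label in $[R]$ if its parent is on, and is off otherwise. It has children $(p,\ell)$ for $\ell\in[R]$, and $(p,\ell)$ is on exactly when the label held is $\ell$. The solution $S$ is the set of leaves that are on. Here $q=R+1$ and $n=N^{O(L)}$.

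Define a random set of leaves below each vertex of the first kind. For a leaf it is the leaf itself. Otherwise choose a uniform edge $e=(u,w)$ and a uniform map $\chi:[R]\to\{0,1\}$. Take the union of independent random sets below all $(u,\ell)$ with $\chi(\pi_e(\ell))=0$ and all $(w,\ell)$ with $\chi(\ell)=1$. A random hyperedge consists of the root together with its random set. The root is never in $S$, so the hyperedge is cut exactly when it meets $S$.

Consider a vertex that is on. Only its two on grandchildren below $u$ and $w$ can contribute an element of $S$. If their labels satisfy $e$, exactly one of them is used. Otherwise each is used independently with probability $\frac12$. So a satisfying labeling, used everywhere, cuts every hyperedge.

In the other case, suppose $\eta\le1$ bounds the probability of meeting $S$ one round lower. At least half of the edges are unsatisfied, so the probability at the current vertex is at most
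\[
\tfrac12\eta+\tfrac12\bigl(\eta-\eta^2/4\bigr)=\eta-\eta^2/8 .
\]
The reciprocal of this bound grows by at least $\frac18$ per round. So the probability at the root is at most $8/L$.

Now sample $O(nL^2)$ hyperedges. By Hoeffding's inequality and a union bound over at most $2^n$ sets, with high probability every feasible $S$ cuts at most a $9/L$ fraction of them. Since $\log n=O(L^{1+\epsilon})$, we have $L/9>\log^{1-\epsilon}n$ for large $N$. The reduction runs in quasi-polynomial time, which completes the proof.

\section{Applications}\label{sec:appln}

\subsection{Constraints Given by Dynamic Programs}

A dynamic program satisfying Assumption~1 of~\cite{LNS16} is a graph constraint on its decomposition tree. Each node holds its own state and those of its children, and each original vertex becomes a pendant vertex at the highest bag containing it. So our algorithms apply to independent sets, vertex covers, dominating sets and connected sets in bounded-treewidth graphs~\cite{LNS16}. They also apply to all MSO constraints on such graphs~\cite{KLNS18}. Conversely, a Boolean graph constraint satisfies that assumption, with bag assignments as states.

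The ratios do not depend on $q$, and for polynomial $q$ the running times are quasi-polynomial. This allows an exact cardinality constraint to be added, by storing counts in the states. It also covers vertex sets of $s$--$t$ paths in an acyclic digraph: scan the vertices in topological order, and store the last one chosen.

\subsection{Hypergraph Cuts and Linear Equations}

Lemma~\ref{lem:rect} holds for any choice of summaries. For a hyperedge, the set of values that occur is a summary. For an equation modulo $2$, the partial sum is a summary. In both cases~\eqref{LP} has polynomial size for unbounded arity.

\begin{corollary}
Under any graph constraint, hypergraph max-cut and linear equations modulo $2$ have a polynomial-time algorithm with ratio $3/(6+2\log_2r)$. Here $r\le n$ is the largest arity.
\end{corollary}

\subsection{Monotone and Posimodular Objectives}

A function is \emph{posimodular} if $f(S)+f(T)\ge f(S\setminus T)+f(T\setminus S)$. Monotone functions, symmetric submodular functions and their sums are posimodular.

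Given a posimodular submodular $f$, add an element $v_0$ that is never selected, and set $f(S\cup\{v_0\})=f(V\setminus S)$. This standard extension~\cite{NI98} is symmetric. It is submodular because the only new case, in which exactly one of the two sets contains $v_0$, is the posimodular inequality. Hence the algorithm of Theorem~\ref{thm:sub} applies to all non-negative posimodular submodular functions.

The arXiv version of~\cite{LNS16} remarks, without a proof, that its method gives ratio $1-1/e$ for sums of monotone submodular functions of bounded arity. For general constraints satisfying its assumption, this is impossible unless $\mathrm{P}=\mathrm{NP}$. Indeed, OR of four variables has threshold $39/64<1-1/e$. The correct order is $1/\log r$.

\begin{corollary}
For sums of non-negative monotone submodular terms of arity at most $r=O(1)$, the algorithm of \S\ref{sec:csp} has ratio $1/(1+\lfloor\log_2r\rfloor)$.
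\end{corollary}
\begin{proof}
Let $u=1+\lfloor\log_2r_i\rfloor$. We show by induction that $\mathbb{E}_{\nu_{i,h}}g\ge\frac1u\mathbb{E}_{\mu_{i,h}}g$ for every monotone submodular $g$ on $e\cap V_i$ with $g(\emptyset)=0$. As before, consider one component $h'$, and assume $1\le r_{j'}\le r_j$. Then the claim holds with factor $\frac1u$ at $j$ and $\frac1{u-1}$ at $j'$. Let $X,X'$ be the rounded sets at the children, and draw $(Y,Y')$ independently from the LP coupling. Applying the claim to $g(\cdot\,|\,X')$ at $j$, and then to $g$ at $j'$,
\begin{align*}
\mathbb{E}g(X\cup X')&\ge(1-\tfrac1u)\,\mathbb{E}g(X')+\tfrac1u\,\mathbb{E}g(Y\cup X')\\
&\ge\tfrac1u\bigl(\mathbb{E}g(Y')+\mathbb{E}g(Y)\bigr)\ \ge\ \tfrac1u\,\mathbb{E}g(Y\cup Y').
\end{align*}
\qed
\end{proof}

\subsection{Max-Cut without Linear Programming}

For graph cuts, keeping solutions far apart gives a constant ratio directly.

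\begin{theorem}
Graph-constrained max-cut has a deterministic combinatorial polynomial-time $\frac16$-approximation algorithm.
\end{theorem}
\begin{proof}
Let $c_i(S)$ be the weight of cut edges with both ends in $V_i$. For a linear function $\theta$, we define a procedure $\textsc{Cut}(i,\sigma,\theta)$ that returns $S\in\fs_{i,\sigma}$ with
\begin{equation}\label{eq:cut}
\theta(S)+c_i(S)\ \ge\ \theta(S^*)+\tfrac16c_i(S^*)\qquad\text{for all }S^*\in\fs_{i,\sigma}.
\end{equation}
Calling it with $\theta=0$ for every root state proves the theorem.

Leaves are trivial. At an internal node, let $\deg(v)$ be the weight of the edges at $v$ that run between $V_j$ and $V_{j'}$, and extend $\deg$ additively to sets. For each transition and each child, make two recursive calls. The first uses $\theta$ and returns $X$. The second uses $\theta(\cdot)+\frac13\deg(\cdot\sd X)$, which is linear up to a constant, and returns $X'$. Form the four unions of one answer from each child. Return the best union for $\theta+c_i$ over all transitions. There are $(4Q^2)^{O(d)}$ calls in total.

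Consider the transition used by $S^*$, and let $S_j^*=S^*\cap V_j$. Averaging~\eqref{eq:cut} over the two calls at $j$ shows that the mean of $\theta+c_j$ on $X$ and $X'$ is at least
\[
\theta(S^*_j)+\tfrac16c_j(S^*_j)+\tfrac16\deg(S^*_j\sd X)-\tfrac16\deg(X'\sd X).
\]
The same holds at $j'$. From now on, let $X$ and $X'$ denote the unions over both children.

Fix an edge between $V_j$ and $V_{j'}$. Let $a$ and $b$ be the numbers of its ends in $S^*\sd X$ and in $X'\sd X$. Let $x,x^*\in\{0,1\}$ indicate whether $X$ and $S^*$ cut it, so $x+a\ge x^*$. The fraction $p$ of the four unions that cut it is $\frac12$ if $b\ge1$, and is $x$ if $b=0$. In both cases $p-b/6\ge x/6$. Hence $p+(a-b)/6\ge x^*/6$. Summing over these edges with their weights shows that the four unions satisfy~\eqref{eq:cut} on average, so the best one does. \qed
\end{proof}

\end{document}
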